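\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{Non-Existence of Approximate EFX for Chores:\\ A Short Proof with Two Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the division of indivisible chores under envy-freeness up to any item (EFX). Christoforidis and Santorinaios proved that three agents with superadditive costs may have no EFX allocation of six chores, and that no approximation factor can be guaranteed. We give a three-step proof of their theorem that needs no case analysis. We modify their instance so that each agent sorts the chores into two colors and pays a penalty for every two chores of the same color. The pigeonhole principle then forces all bundles to be pairs, and two further comparisons give a contradiction. The costs are supermodular, and the same argument applies to $n$ agents and $2n$ chores for every $n\ge3$.
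\end{abstract}

\section{Introduction}\label{sec:intro}

A basic goal of fair division is that nobody should prefer another agent's share to her own. With indivisible items this is too much to ask, and \emph{envy-freeness up to any item} (EFX) is among the most prominent substitutes \citep{CKMPSW19}. For chores, it requires that an agent envy nobody once she drops a single chore, whichever chore that is. Its approximate version, $\alpha$-EFX, tolerates remaining envy up to a factor $\alpha\ge1$.

The first monotone instance without an EFX allocation is due to \citet[Theorem~1]{CS24}. They showed that, for three agents with superadditive costs, six chores suffice to defeat any prescribed $\alpha$. Their instance is small, but its verification runs through three levels of nested cases, according to how three special chores are distributed. We show that a small change to the instance removes the need for these cases.

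\subsection{Our Contributions}

\begin{itemize}
\item We reprove the theorem of \citet{CS24} at full strength: three agents, six chores, superadditive costs, and an arbitrary approximation factor (Theorem~\ref{th:main}). The proof applies the definition of $\alpha$-EFX three times and uses no other result on fair division.
\item The same three steps give a counterexample with $2n$ chores and supermodular costs for every number $n\ge3$ of agents (Theorem~\ref{th:n}).
\end{itemize}

We keep the six chores of \citet{CS24}, their individual costs, and all the pairs of chores that they penalize. Our change is to penalize three more pairs, namely those formed by the chores of positive cost, and to add up the penalties. Each agent's penalized pairs then form two disjoint cliques that cover the chores. Hence \emph{every} three chores contain a penalized pair, which disposes of all unbalanced allocations at once.

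\subsection{Related Work}

\paragraph{Three agents.}
Apart from the original, the closest proof we know is that of \citet{Chr26}. He reduces the instance of \citet{CS24} to four cost levels in order to derive lower bounds for subadditive and submodular costs. The penalized pairs are unchanged, and the verification again splits into cases and subcases according to who holds the special chores. \citet{HKPV26} give a seven-chore submodular instance that also rules out the disjunction of EFX and maximin share fairness. For goods, three-agent counterexamples appear in \citet{AMM26} and \citet{MS26}.

\paragraph{More agents.}
For additive costs, EFX allocations exist when there are at most $2n$ chores \citep{KMS25}, but may fail to exist in general once $n\ge4$ \citep{HT26}. \citet{LLTZ26} give XOS and supermodular counterexamples with binary marginals, using 18 agents and 53 chores. \citet{Chr26} excludes every factor below 2 for binary XOS costs, using 255 agents and 764 chores. In both of these constructions each agent sees one bit of every chore, which amounts to a personal two-coloring. The observation that any three chores include two with the same bit is explicit in \citet[proof of Proposition~1]{Chr26}. Thus the coloring device is not new. What we add is that it can be built into the six-chore instance, where it replaces the case analysis.

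\subsection{Paper Outline}
Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:main} contains the proof and its extension, and Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

An instance consists of agents $1,\dots,n$, a finite set $M$ of chores, and a cost function $c_i:2^M\to\mathbb{R}_{\ge0}$ for each agent $i$. We abbreviate $S\setminus\{e\}$ to $S\setminus e$.

\paragraph{Cost functions.}
Every cost function $c$ must be \emph{normalized}, meaning $c(\emptyset)=0$, and \emph{monotone}, meaning $c(S)\le c(T)$ for $S\subseteq T$. It is \emph{superadditive} if $c(S\cup T)\ge c(S)+c(T)$ for all disjoint $S,T$. It is \emph{supermodular} if
\[
c(S\cup\{e\})-c(S)\le c(T\cup\{e\})-c(T)\qquad\text{whenever } S\subseteq T \text{ and } e\notin T.
\]

\paragraph{Allocations and envy.}
An \emph{allocation} $X=(X_1,\dots,X_n)$ partitions all of $M$ into possibly empty \emph{bundles}, with $X_i$ going to agent $i$.

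\begin{definition}[$\alpha$-EFX]
Fix $\alpha\ge1$. Agent $i$ \emph{strongly envies} agent $j$ in $X$ if $c_i(X_i\setminus e)>\alpha\, c_i(X_j)$ for some $e\in X_i$. The allocation is \emph{$\alpha$-EFX} if nobody strongly envies anybody. EFX means $1$-EFX.
\end{definition}

\section{Non-Existence and Inapproximability of EFX}\label{sec:main}

We first treat three agents, and then adjust the colors to accommodate more.

\subsection{Three Agents and Six Chores}

The proof follows the heaviest chore. Its owner avoids strong envy only if another agent holds one particular pair, and the third agent regards that pair as free.

\begin{theorem}[\citealp{CS24}]\label{th:main}
For every $\alpha\ge1$ there is an instance with three agents, six chores, and superadditive cost functions that has no $\alpha$-EFX allocation. In particular, it has no EFX allocation.
\end{theorem}

\begin{proof}
Fix $k>\alpha$. The chores are $h,a_1,a_2,b_1,b_2,b_3$, with the weights $w$ shown below. Agent $i$ colors the two chores $b_j$ with $j\ne i$ red, and the other four chores blue.
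\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & $h$ & $a_1$ & $a_2$ & $b_1$ & $b_2$ & $b_3$\\
\midrule
weight $w$ & $k$ & $1$ & $1$ & $0$ & $0$ & $0$\\
\midrule
agent 1 & blue & blue & blue & blue & \textbf{red} & \textbf{red}\\
agent 2 & blue & blue & blue & \textbf{red} & blue & \textbf{red}\\
agent 3 & blue & blue & blue & \textbf{red} & \textbf{red} & blue\\
\bottomrule
\end{tabular}
\end{center}
Let $p_i(S)$ count the two-element subsets of $S$ whose chores have the same color for agent $i$, and set
\begin{equation}\label{eq:cost}
c_i(S)=\sum_{e\in S}w(e)+k^2\,p_i(S).
\end{equation}
This function is normalized and monotone. It is superadditive because $p_i(S\cup T)\ge p_i(S)+p_i(T)$ for disjoint $S,T$. Suppose that $X$ is an $\alpha$-EFX allocation.

\medskip\noindent
\emph{Step 1: Every bundle has exactly two chores.}
Otherwise, some agent holds at least three chores and another holds at most one. The first agent holds two chores that she colors alike, so after dropping a third chore she still pays at least $k^2$. The second agent's bundle costs her at most $k$, which is strong envy.

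\medskip\noindent
\emph{Step 2: If agent $i$ holds $h$, then her two red chores form the bundle of another agent $j$.}
Agent $i$ holds only one chore besides $h$, so some other bundle $X_j$ contains a chore that she colors red. This chore has weight $0$, and the second chore of $X_j$ has weight at most $1$. If she colored that second chore blue, we would have $c_i(X_j)\le1$. Since $c_i(\{h\})=k$, she would strongly envy $j$.

\medskip\noindent
\emph{Step 3: The third agent $\ell$ strongly envies $j$.}
Agent $\ell$ holds two of $a_1,a_2,b_i$, so she can drop a chore and still pay $1$. But $X_j=\{b_j,b_\ell\}$ consists of two chores of weight $0$ that she colors differently, so $c_\ell(X_j)=0$. This contradicts the choice of $X$.
\end{proof}

\paragraph{Remark.}
The instance depends on $\alpha$ through $k$, exactly as in \citet{CS24}: in their instance and in ours, $(\{h,b_2\},\{a_1,b_3\},\{a_2,b_1\})$ is $k$-EFX. Charging for each pair separately also avoids a minor slip in their formula. It caps penalized bundles at $k^2$, so that $c_1(\{b_2,b_3,a_1\})<c_1(\{b_2,b_3\})+c_1(\{a_1\})$ and superadditivity fails as printed.

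\medskip
The impossibility holds in a narrower class of costs, and it does not depend on chores of cost zero.

\begin{corollary}\label{cor:super}
In Theorem~\ref{th:main}, the cost functions can be taken to be supermodular with strictly positive marginal costs.
\end{corollary}

\begin{proof}
Under \eqref{eq:cost}, adding $e\notin S$ to $S$ raises the cost by $w(e)$ plus $k^2$ for each chore of $S$ colored like $e$. This amount is nondecreasing in $S$, so $c_i$ is supermodular. For $\varepsilon>0$, the function $c_i(S)+\varepsilon|S|$ is still superadditive and supermodular, and its marginal costs are positive. Each of the finitely many allocations has a strict inequality witnessing strong envy, and all these inequalities survive when $\varepsilon$ is small enough.
\end{proof}

\subsection{Extension to More Agents}

Step 1 needs only two colors and twice as many chores as agents. Step 2 needs a unique heavy chore and two red chores of weight $0$ per agent. For Step 3, it suffices to have two chores of weight $1$ and red pairs that meet each other in exactly one chore.

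\begin{theorem}\label{th:n}
For every $n\ge3$ and $\alpha\ge1$ there is an instance with $n$ agents, $2n$ chores, and superadditive, supermodular cost functions that has no $\alpha$-EFX allocation.
\end{theorem}

\begin{proof}
The case $n=3$ is settled above, so let $n\ge4$ and $k>\alpha$. Take a chore $h$ of weight $k$, chores $a_1,\dots,a_{n-2}$ of weight $1$, and chores $b_0,b_1,\dots,b_n$ of weight $0$. Agent $i$ colors $b_0$ and $b_i$ red and the rest blue. Her cost is given by \eqref{eq:cost}, and it is superadditive and supermodular as before.

Suppose that $X$ is $\alpha$-EFX and that agent $i$ holds $h$. Steps 1 and 2 apply word for word, so all bundles are pairs and $X_j=\{b_0,b_i\}$ for some $j\ne i$. There are at least two chores of weight $1$, of which $i$ holds at most one and $j$ holds none. Hence some agent $\ell\notin\{i,j\}$ holds one, and she pays $1$ after dropping her other chore. She colors $b_0$ red and $b_i$ blue, so $c_\ell(X_j)=0$ and she strongly envies $j$, a contradiction.
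\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

The inapproximability of EFX for superadditive chores follows from one use of the pigeonhole principle and two further comparisons. The same argument shows that the additive guarantee for $2n$ chores \citep{KMS25} has no supermodular analogue, even approximately. In the other direction, \citet{CS24} prove that EFX allocations exist for all monotone costs when there are at most $n+2$ chores, so $2n$ is the smallest size of a counterexample when $n=3$. We do not know whether $n+3$ chores suffice for a counterexample for every $n\ge4$.

\end{document}
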